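\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Antibunching near unit transmission and many-photon dynamics in lossy chiral chains of three-level emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the transport of any number of photons through a lossy chiral chain of $N$ three-level emitters in two limits. If the control field grows steeply along the chain, weak coherent light becomes antibunched in every order while the transmission tends to one, for every nonzero coupling efficiency. Both $g^{(2)}(0)$ and the loss can be made $O(\ln^2N/N)$, at the price of widely separated time scales. For long ungraded chains, we prove that the complete quantum channel converges to a dissipative quantum derivative nonlinear Schr\"odinger equation. This holds for arbitrary input states and for non-identical emitters. At high coupling efficiency the photons become impenetrable, and a coherent pulse of any mean photon number turns into a pure many-body state that we give in closed form.
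\end{abstract}

\maketitle

Emitters that radiate into a single direction of a waveguide form a cascade in which small single-photon nonlinearities can accumulate \cite{Lodahl}, and experiments have begun to reach the many-body regime of such systems \cite{Yang}. Chains of two-level emitters are integrable and support photon bound states \cite{Rupasov,ShenFan,Mahmoodian20}. With weakly coupled atoms they also produce antibunched light \cite{Mahmoodian18,Prasad,Schemmer}. This happens at particular atom numbers, at which the uncorrelated light has been attenuated enough to cancel against the scattered pairs. Nearly perfect blockade has also been predicted for particular realizations of frequency disorder \cite{Tian}.

Iversen and Pohl found that a driven third level yields antibunching without dissipation and without tuning the atom number \cite{IP21}. Their two-photon solution, evaluated numerically, showed that electromagnetically induced transparency (EIT) \cite{EIT} preserves the effect under moderate losses. They later found parameters without a two-photon bound state and simulated lossless pulses of up to four photons \cite{IP22}. To our knowledge, two questions have remained open. Does the coupling efficiency limit the transmission at which strong antibunching is possible? And what state leaves the chain when many photons enter it?

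Here, we answer the first question and answer the second for long pulses. A graded control field gives arbitrarily strong antibunching at arbitrarily small loss, however weakly the emitters are coupled. For long chains without grading we derive the propagation equation of the full density operator, and we solve it for all photon numbers at high coupling efficiency. The proofs are given in the appendices.

We use the model of Ref.~\cite{IP21}, with control parameters that may differ between the emitters. In a rotating frame, with $\hbar$ and the speed of light set to one,
\begin{align}
\hat H={}&-i\!\int\! dx\,\hat c^\dagger\partial_x\hat c+\sum_{j=1}^N\Big[\big(\Delta_j-\tfrac{i\gamma}{2}\big)\hat\sigma^{(j)}_{ee}+\bar\Delta_j\hat\sigma^{(j)}_{bb}\nonumber\\
&+\big(\sqrt\Gamma\,\hat c(x_j)\hat\sigma^{(j)}_{ea}+\Omega_j\hat\sigma^{(j)}_{be}+{\rm h.c.}\big)\Big].\label{eq:H}
\end{align}
The state $\ket e$ decays to $\ket a$, at the rate $\Gamma>0$ into the waveguide and at the rate $\gamma>0$ into other modes. The coupling efficiency is $\beta=\Gamma/(\Gamma+\gamma)$. In terms of the control detuning $\delta=\Delta-\bar\Delta$, we define for each emitter
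\begin{equation}
\tau=\frac{\Gamma}{\Omega^2},\quad D=\frac\gamma2+i\delta,\quad\kappa=D+\frac\Gamma2,\quad q=1-\frac\Gamma\kappa .
\end{equation}
Thus $\tau$ is the EIT delay, and $q$, with $|q|<1$, is the transmission amplitude without the control field.

Consider first a monochromatic coherent input in the limit of weak driving, as in Ref.~\cite{IP21}. Let $T$ be the single-photon transmission of the chain. We fix $\delta>0$ and $A>0$ and choose
\begin{equation}
\Omega_j^2=\Gamma^2\varepsilon^{N+1-j},\qquad\bar\Delta_j=-\frac{A}{N\tau_j},\label{eq:graded}
\end{equation}
so that each emitter responds faster than the preceding one by a factor $1/\varepsilon$. We write
\begin{equation}
\eta=1+\frac{iA}{N-iA\kappa/\Gamma},\qquad[n]_q=1+q+\dots+q^{n-1}.
\end{equation}

\emph{Result 1.} As $\varepsilon\to0$ at fixed $N$,
\begin{equation}
T\to|\eta|^{2N}\ge1-\frac{\gamma A^2}{\Gamma N}.\label{eq:T}
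\end{equation}
For every $n$, and for detection times whose separations are all large compared with $1/\Gamma$ and small compared with $\tau_N$,
\begin{equation}
g^{(n)}\to\left|\frac{1-(1-\eta)[n]_q}{\eta^n}\right|^{2N}\!\!=e^{-2A\im[n]_q+O(A^2/N)}.\label{eq:gn}
\end{equation}
The pair correlation also converges uniformly for delays $r$ in any bounded interval, including $r=0$, and
\begin{equation}
\lim_{\varepsilon\to0}\sqrt{g^{(2)}(r)}\le\Big(e^{-A\im q}+\frac{CA}{\sqrt N}\Big)e^{CA^2/N}.\label{eq:g20}
\end{equation}
The error estimates hold for sufficiently small $A/N$, with constants that depend only on $q$ and $n$.

The mechanism is simple. An emitter cannot change its dark-state amplitude while a tight group of photons passes. This reduces the amplitude of the group in first order of $A/N$, whereas single photons are lost only in second order. The grading lets these reductions multiply, because the correlations created by one emitter lie inside the transparency windows of all later ones. At $\delta=(\Gamma+\gamma)/2$ one has $\im q=\beta$, and a prescribed value $g$ of $g^{(2)}(0)$ is reached for large $N$ with
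\begin{equation}
1-T\simeq\frac{1-\beta}{4\beta^3}\,\frac{\ln^2g}{N}.
\end{equation}

For every $\beta$ there is also a detuning $\delta$ for which $\im[n]_q\ge(1-|q|)\im q>0$ for all $n\ge2$. With $A=\ln N/[2(1-|q|)\im q]$ and sufficiently small $\varepsilon=\varepsilon(N)$, we then obtain
\begin{equation}
1-T=O\Big(\frac{\ln^2N}{N}\Big),\qquad g^{(2)}(0)=O\Big(\frac{\ln^2N}{N}\Big),\label{eq:main}
\end{equation}
and each correlation in Eq.~\eqref{eq:gn} is $O(1/N)$. The coupling efficiency therefore imposes no trade-off between antibunching and transmission. No cancellation has to be tuned, since Eq.~\eqref{eq:gn} is a product of one suppression factor per emitter. The scheme is not a bright source, however. The drive must be weak on the longest time scale $\tau_1$, which exceeds the window $\tau_N$ by the factor $\varepsilon^{1-N}$.

We now go beyond weak driving and consider chains without grading. The emitters share one two-photon resonance, which defines the rotating frame, but may otherwise differ. Their parameters $\Gamma_j,\gamma_j,\Omega_j$ lie in a fixed compact subset of $(0,\infty)$, and the $\delta_j$ are bounded. With $w_j=\Gamma_j/\Omega_j^4$, we assume that the averages
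\begin{equation}
\frac1N\sum_{j=1}^Nw_j\,(1,\Gamma_j,\gamma_j,\delta_j)\to w\,(1,\Gamma,\gamma,\delta)\label{eq:avg}
\end{equation}
exist. This covers identical emitters and, almost surely, independent and identically distributed disorder. The quantities $D$ and $q$ now refer to the averaged parameters, and $\hat c(t)$ annihilates a photon with arrival time $t$.

\emph{Result 2.} Take any state $\hat\rho(0)$ on Fock space and stretch it in time by $\sqrt N$. Send it through the chain, remove the delay $\sum_j\tau_j$, and undo the stretching. As $N\to\infty$, the output converges in trace norm to the solution at $z=w$ of
\begin{align}
\partial_z\hat\rho={}&-i[\hat H_\infty,\hat\rho]+\gamma\!\int\!dt\,\Big(\hat L\hat\rho\hat L^\dagger-\tfrac12\{\hat L^\dagger\hat L,\hat\rho\}\Big),\nonumber\\
\hat H_\infty={}&\int\!dt\,\Big[\delta\,\hat L^\dagger\hat L+\frac{i\Gamma}{2}\hat c^{\dagger2}\partial_t(\hat c^2)\Big],\quad\hat L=\partial_t\hat c(t).\label{eq:master}
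\end{align}
The equation is invariant under $t\to\sqrt Nt$, $z\to Nz$, so that in the original units it is integrated up to $z=Nw$. Its derivation requires neither weak coupling nor weak driving. Inhomogeneous broadening of the optical transition enters only through its weighted mean.

The interaction in Eq.~\eqref{eq:master} is the quantum form of the intensity-dependent delay of classical EIT pulses \cite{Grobe}. As long as no photon is lost, the $n$-photon amplitude at $t_1<\dots<t_n$ obeys
\begin{equation}
\partial_zf=D\sum_m\partial_m^2f,\qquad(\partial_{m+1}-q\partial_m)f\big|_{t_m=t_{m+1}}=0,\label{eq:pde}
\end{equation}
where $\partial_m=\partial/\partial t_m$. This problem has Bethe eigenfunctions of Gaudin's form \cite{Gaudin},
\begin{equation}
f_k=\prod_{m<l}(\partial_m-q\partial_l)\,\det\big[e^{-ik_at_b}\big].
\end{equation}
Indeed, multiplying the product by $\partial_{m+1}-q\partial_m$ makes it symmetric in $m$ and $m+1$, while the determinant is antisymmetric. For $\gamma=0$, Eq.~\eqref{eq:pde} is the known quantum derivative nonlinear Schr\"odinger model \cite{Kundu,Shnirman}. For $0<q<1$ it describes Brownian particles with asymmetric collisions \cite{Sasamoto}. Our contribution is to derive it, together with the loss terms, from the three-level chain.

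For a weak monochromatic input with two-photon detuning $\bar\Delta$, Eq.~\eqref{eq:pde} gives $T=e^{-\gamma\bar\Delta^2z}$ and
\begin{equation}
g^{(2)}(r)=\big|\operatorname{erf}(s)+e^{2s\xi+\xi^2}\operatorname{erfc}(s+\xi)\big|^2,\label{eq:erfc}
\end{equation}
where $s=|r|/\sqrt{8Dz}$ and $\xi=-i\Gamma\bar\Delta\sqrt{z/(2D)}$. As a solution of the limiting equation, it resolves delays on the scale $\sqrt N$ only. Since $|\xi|^2\le(\Gamma/\gamma)^2\ln(1/T)$, these correlations disappear as $T\to1$ at fixed $\beta$, in contrast to Eq.~\eqref{eq:main}. For $\delta=0$ and $|\xi|\gg1$, the trade-off reads
\begin{equation}
g^{(2)}(0)\,\ln(1/T)\simeq\frac{\gamma^2}{\pi\Gamma^2}.\label{eq:trade}
\end{equation}
Efficient coupling thus allows strong correlations at little loss, and in this regime we can find the entire many-photon output.

\emph{Result 3.} Let $\Gamma/|D|\to\infty$ in Eq.~\eqref{eq:master} at fixed $Dz$. For every $n$, the solution of Eq.~\eqref{eq:pde} converges in norm to the solution with the boundary condition $f=0$. If subsequently $\gamma z\to0$ at fixed $\delta z\ne0$, the probability of losing any photon vanishes. Every input state then undergoes the unitary evolution of impenetrable bosons.

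For a coherent pulse $\mathcal E(t)$ of mean photon number $\bar n$, the limiting amplitudes for even $n$ are the Pfaffians
\begin{align}
f(t_1,\dots,t_n)={}&e^{-\bar n/2}\operatorname{Pf}\big[K(t_m,t_l)\big],\label{eq:pf}\\
K(t,t')={}&e^{Dz(\partial_t^2+\partial_{t'}^2)}\big[\sgn(t'-t)\mathcal E(t)\mathcal E(t')\big].\nonumber
\end{align}
For odd $n$, the antisymmetric matrix is bordered by the last column $(e^{Dz\partial^2}\mathcal E)(t_m)$. Each amplitude vanishes whenever two photons coincide, however large $\bar n$ is. For $\gamma\ll|\delta|\ll\Gamma$, a long chain therefore realizes the quench from a condensate to the Tonks--Girardeau gas \cite{Girardeau,Kormos}. Fermionized light has been proposed for stationary pulses \cite{Chang}, bidirectional two-level arrays \cite{Schrinski} and Josephson transmission lines \cite{Tabarelli}, on the basis of effective Lieb--Liniger models. Here it follows from Eq.~\eqref{eq:H} through controlled limits that include the losses.

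Experimentally, Results 2 and 3 appear the more accessible. They need only a uniform control field, tolerate disorder in couplings and optical frequencies, and can draw on efficiencies up to $\beta\approx0.98$ \cite{Arcari}. All three results assume perfect chirality, a stable $\ket a$--$\ket b$ coherence, and no spontaneous decay into $\ket b$. The coherence requirement is severe for the graded chain. We have not bounded how small $\varepsilon$ must be in Result 1, or the rates of convergence in Results 2 and 3.

In conclusion, lossy three-level chains can antibunch weak light in every order with a transmission arbitrarily close to one, at any coupling efficiency. Long ungraded chains obey a many-body equation with Bethe eigenstates, and at high efficiency they fermionize pulses of any photon number. Two natural open questions are whether the scaling in Eq.~\eqref{eq:main} is optimal and how much of the hierarchy of time scales is necessary.

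\onecolumngrid
\appendix

\section{Amplitude equations and boundary conditions for $n$ photons}

The chain is a cascade \cite{Gardiner}, so it suffices to describe one emitter. We write an $n$-photon state as $\int_Wf\,\hat c^\dagger(t_1)\cdots\hat c^\dagger(t_n)\ket0$, where $W=\{t_1<\dots<t_n\}$. Norms and scalar products are those of $L^2(W)$ unless indicated otherwise.

Let $a_m(t_1,\dots,t_n)$ be the amplitude for the emitter to be in $\ket a$ when the first $m$ photons have left and the others have yet to arrive. Then $a_0$ is the input, and $a_n=Sa_0$ is the output without photon loss. Let $e_m$ and $b_m$ be the amplitudes for the emitter to be in $\ket e$ or $\ket b$ at the time $t_m$, with outgoing photons at $t_1,\dots,t_{m-1}$ and incoming photons at $t_{m+1},\dots,t_n$. The field at the emitter is the mean of its values on the two sides, and the Schr\"odinger equation gives
\begin{equation}
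a_m=a_{m-1}-i\sqrt\Gamma e_m,\qquad i\partial_me_m=\Big(\Delta-\frac{i\gamma}2\Big)e_m+\Omega b_m+\sqrt\Gamma\,\frac{a_{m-1}+a_m}2,\qquad i\partial_mb_m=\bar\Delta b_m+\Omega e_m .
\end{equation}
In terms of $y_m=i\sqrt\Gamma e_m$ and $u_m=-\Omega b_m/\sqrt\Gamma$, these equations become
\begin{equation}
a_m=a_{m-1}-y_m,\qquad\tau(\partial_m+i\bar\Delta)u_m=y_m,\qquad(\partial_m+i\bar\Delta+\kappa)y_m=\Gamma(a_{m-1}-u_m).\label{eq:eom}
\end{equation}
An emitter in $\ket e$ or $\ket b$ cannot absorb a passing photon, so that
\begin{equation}
u_m=u_{m+1},\qquad y_m=y_{m+1}\qquad\text{on the face }t_m=t_{m+1}.\label{eq:match}
\end{equation}
Starting from the retarded solution for $m=1$, Eqs.~\eqref{eq:eom} and \eqref{eq:match} determine all amplitudes in turn. For $n=2$ they are equivalent to the equations of Ref.~\cite{IP21}.

If decaying functions $Y_m$ satisfy $Y_m=Y_{m+1}$ on $t_m=t_{m+1}$, their boundary terms cancel in pairs, and
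\begin{equation}
\sum_m\int_W\partial_mY_m=0.\label{eq:tele}
\end{equation}
Equation~\eqref{eq:eom} implies $\partial_m(\tau|u_m|^2+|y_m|^2/\Gamma)=|a_{m-1}|^2-|a_m|^2-\gamma|y_m|^2/\Gamma$. Hence
\begin{equation}
\|a_0\|^2-\|a_n\|^2=\frac\gamma\Gamma\sum_m\|y_m\|^2 .\label{eq:norm}
\end{equation}
This holds first for continuous inputs of compact support, for which all amplitudes decay exponentially. It shows that $S$ is a contraction and that $a_m$ and $y_m$ extend continuously to all inputs in $L^2(W)$.

\section{Photon propagation through a graded chain}

In this section we prove Result 1. The frame rotates at the input frequency, so that the incident amplitude is $F_0=1$. Let $F_j$ be the $n$-photon amplitude behind emitter $j$. For weak driving, $g^{(n)}=|F_N|^2/T^n$. We put $\vartheta=\tau_j\bar\Delta_j=-A/N$ and note that $\tau_N\to\infty$ and $\tau_j/\tau_{j-1}=\varepsilon\to0$.

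\emph{Uniform bounds.} Apart from the phase $e^{-i\bar\Delta s}$, the pair $(u,y)$ propagates with
\begin{equation}
e^{Bs}=\frac{e^{\mu_1s}(B-\mu_2)-e^{\mu_2s}(B-\mu_1)}{\mu_1-\mu_2},\qquad B=\begin{pmatrix}0&1/\tau\\-\Gamma&-\kappa\end{pmatrix},
\end{equation}
where $\mu_1=-\Gamma/(\kappa\tau)+O(\tau^{-2})$ and $\mu_2=-\kappa-\mu_1$. Both eigenvalues have negative real parts. For large $\tau$ and $s\ge0$, the matrix is uniformly bounded, and
\begin{equation}
|(e^{Bs})_{uy}|\le\frac C\tau e^{-cs/\tau},\qquad|(e^{Bs})_{yy}|\le Ce^{-cs}+\frac C\tau e^{-cs/\tau},\label{eq:kernel}
\end{equation}
with positive constants independent of $\tau$. The source $\Gamma a_{m-1}$ enters only through these two kernels, whose integrals are bounded. By induction on $m$ and $j$, all amplitudes in the chain are therefore bounded uniformly in $\varepsilon$, for fixed $n$ and $N$. Equation~\eqref{eq:eom} then gives $|\partial_mu_m|\le C/\tau_j$ at emitter $j$.

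For a constant input $a_0=1$, the amplitude $u_1$ is constant and tends to $u_*=1/(1+i\vartheta\kappa/\Gamma)$. The single-photon transmission amplitude tends to $1-i\vartheta u_*=\eta$, and
\begin{equation}
1-u_*=\frac{1-\eta}{1-q},\qquad1-|\eta|^2=\frac\gamma\Gamma\vartheta^2|u_*|^2 .\label{eq:ustar}
\end{equation}
Since $\vartheta\delta<0$, we have $|u_*|\le1$. Bernoulli's inequality now gives Eq.~\eqref{eq:T}.

\emph{Groups of photons.} We call an $\varepsilon$-dependent configuration a $j$-cluster if $\min_m(t_{m+1}-t_m)\to\infty$ and $(t_n-t_1)/\tau_j\to0$, where $\tau_0=\infty$. We claim that, along every $j$-cluster,
\begin{equation}
F_j\to X_j\equiv\big(1-(1-\eta)[n]_q\big)^j .\label{eq:claim}
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$, and consider emitter $j$ along a $j$-cluster.

In $u_m$, move the $m$th argument down to $t_{m-1}$ and apply Eq.~\eqref{eq:match}. Repeat this with $u_{m-1}$, and so on. The bound on $\partial_mu_m$ gives
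\begin{equation}
u_m(t_1,\dots,t_n)=u_1(t_1,\mathbf t')+O\big((t_n-t_1)/\tau_j\big),
\end{equation}
where $\mathbf t'$ lists all times except $t_m$. Moreover,
\begin{equation}
u_1(t_1,\mathbf t')=\Gamma\int_0^\infty ds\,e^{-i\bar\Delta_js}(e^{Bs})_{uy}\,F_{j-1}(t_1-s,\mathbf t').
\end{equation}
Substitute $s=\tau_jx$. For each $x>0$, the configuration $(t_1-\tau_jx,\mathbf t')$ is a $(j-1)$-cluster. Dominated convergence with Eq.~\eqref{eq:kernel} shows that $u_m\to u_*X_{j-1}$ for every $m$.

Next, integrate the last of Eqs.~\eqref{eq:eom} from $t_{m-1}$, with $t_0=-\infty$. The contribution of the bounded initial value vanishes because the gap diverges, and so
\begin{equation}
y_m=\Gamma\int_0^{t_m-t_{m-1}}ds\,e^{-(\kappa+i\bar\Delta_j)s}\,(a_{m-1}-u_m)(t_1,\dots,t_m-s,\dots,t_n)+o(1).
\end{equation}
For fixed $s$ the argument is again a $j$-cluster. If $a_{m-1}-u_m$ tends to one constant along all $j$-clusters, then $y_m$ tends to $\Gamma/\kappa=1-q$ times that constant. Every $j$-cluster is a $(j-1)$-cluster, so $a_0\to X_{j-1}$. Induction on $m$ yields
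\begin{equation}
a_m\to X_{j-1}\big[u_*+q^m(1-u_*)\big].
\end{equation}
For $m=n$, Eq.~\eqref{eq:ustar} turns this into Eq.~\eqref{eq:claim}. Equation~\eqref{eq:gn} follows for $j=N$, using $1-\eta=i\vartheta+O(\vartheta^2)$.

Because $F_N$ is bounded, the average of $g^{(n)}$ over all detection times in a window of length $R$ has the same limit, provided that $R\to\infty$ and $R/\tau_N\to0$. The argument also applies if $q$ and $\eta$ vary between emitters, in which case the power in Eq.~\eqref{eq:claim} becomes a product.

\emph{Suppression in every order.} For $\delta>0$ we have $\im q=\Gamma\delta/|\kappa|^2>0$, and $\arg q$ tends continuously to zero as $\delta\to\infty$. We can thus choose $\delta$ such that $\arg q=2\pi/\ell$ with an integer $\ell\ge3$. The partial sums
\begin{equation}
s_k=\sum_{m=1}^k\sin\frac{2\pi m}\ell=\frac{\sin(\pi k/\ell)\sin(\pi(k+1)/\ell)}{\sin(\pi/\ell)}
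\end{equation}
are then nonnegative. Summation by parts gives, for all $n\ge2$,
\begin{equation}
\im[n]_q=\sum_{k=1}^{n-2}\big(|q|^k-|q|^{k+1}\big)s_k+|q|^{n-1}s_{n-1}\ge(1-|q|)\,|q|s_1=(1-|q|)\im q .
\end{equation}

\emph{Two photons at short delays.} For $n=2$ all amplitudes depend only on $r=t_2-t_1\ge0$. The proof that $u_m\to u_*X_{j-1}$ remains valid for bounded $r$, because $\mathbf t'$ is now a single time. Dominated convergence in the equations for $y_1$ and $y_2$ shows inductively that $F_j$ converges locally uniformly, to
\begin{equation}
F_j^0=u_*X_{j-1}+S_0\big(F_{j-1}^0-u_*X_{j-1}\big).\label{eq:short}
\end{equation}
Here $S_0$ is the scattering operator of a two-level emitter, $S_0F=F-y_1-y_2$, with
\begin{equation}
y_1(r)=\Gamma\int_0^\infty ds\,e^{-\kappa s}F(r+s),\qquad y_2(r)=e^{-\kappa r}y_1(0)+\Gamma\int_0^rds\,e^{-\kappa s}(F-y_1)(r-s).\label{eq:S0}
\end{equation}
Direct evaluation gives $S_01=q^2-(1-q)^2e^{-\kappa r}$. The recursion \eqref{eq:short} is therefore solved by
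\begin{equation}
F_N^0=X_N-(1-\eta)(1-q)\sum_{j=1}^NX_{j-1}\,S_0^{N-j}e^{-\kappa r}.\label{eq:sum}
\end{equation}

The eigenfunctions of $S_0$ are known \cite{ShenFan,Mahmoodian18} and can be checked by insertion into Eq.~\eqref{eq:S0}. They are $e^{-\Gamma r/2}$ and $\psi_\nu=\nu\cos\nu r-\frac\Gamma2\sin\nu r$, with the eigenvalues
\begin{equation}
\lambda_b=\frac{D-\Gamma}{D+\Gamma},\qquad\lambda_\nu=\frac{(\kappa-\Gamma)^2+\nu^2}{\kappa^2+\nu^2}.
\end{equation}
For every integer $k\ge0$,
\begin{equation}
S_0^ke^{-\kappa r}=\frac{\Gamma\lambda_b^k}{D+\Gamma}\,e^{-\Gamma r/2}+\frac{2D}\pi\int_0^\infty d\nu\,\frac{\nu\,\lambda_\nu^k\,\psi_\nu(r)}{(\kappa^2+\nu^2)(\nu^2+\Gamma^2/4)}.\label{eq:spec}
\end{equation}
For $k=0$, both sides equal one at $r=0$, and $\partial_r+\Gamma/2$ maps both to $-De^{-\kappa r}$. The general case follows because the integral converges absolutely and uniformly in $r$.

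We have $|\lambda_b|<1$. The identity $|\kappa-\Gamma\pm i\nu|^2=|\kappa\pm i\nu|^2-\Gamma\gamma$ gives $|\lambda_\nu|\le e^{-\Gamma\gamma/x^2}$, where $x=|\kappa|+\nu$. The integrand in Eq.~\eqref{eq:spec} is thus bounded by $Cx^{-2}e^{-k\Gamma\gamma/x^2}$, and
\begin{equation}
\sup_r|S_0^ke^{-\kappa r}|\le C(k+1)^{-1/2}.
\end{equation}
Finally, $|1-\eta|\le A/N$, and $|X_1|^2=1+2\vartheta\im q+O(\vartheta^2)\le1$ for small $A/N$. Equation~\eqref{eq:sum} gives $\sup_r|F_N^0-X_N|\le CA/\sqrt N$, with $C$ depending only on $q$. This proves Eq.~\eqref{eq:g20}.

\section{Many-photon propagation through a long chain}

In this section we prove Result 2. We first specify the solution of Eq.~\eqref{eq:master}, then treat the amplitude without loss, and finally add the loss events.

\emph{The limiting equation.} Define the $n\times n$ matrix $M$ and the form $J$ by
\begin{equation}
M_{mm}=D,\qquad M_{ml}=\frac\Gamma2\sgn(m-l)\quad(m\ne l),\qquad J(\phi,f)=\sum_{m,l}\sgn(m-l)\langle\partial_m\phi,\partial_lf\rangle .
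\end{equation}
For smooth $f$, integration by parts leaves only boundary terms,
\begin{equation}
J(\phi,f)=-\sum_m\int_{t_m=t_{m+1}}\phi^*\,(\partial_m+\partial_{m+1})f=-\int dt\,\big\langle\hat c(t)^2\phi,\,\partial_t[\hat c(t)^2f]\big\rangle .\label{eq:J}
\end{equation}
Hence $\langle\nabla\phi,M\nabla f\rangle$ is the form of $i\hat H_\infty+\frac\gamma2\int dt\,\hat L^\dagger\hat L$. Its natural boundary condition, $(M\nabla f)_m=(M\nabla f)_{m+1}$, is that of Eq.~\eqref{eq:pde}. We understand that equation in the weak sense,
\begin{equation}
\langle\phi,f(z)\rangle=\langle\phi,f(0)\rangle-\int_0^zdz'\,\langle\nabla\phi,M\nabla f(z')\rangle\qquad\text{for all }\phi\in H^1(W).\label{eq:weak}
\end{equation}
The form is bounded on $H^1(W)$, and $\re\langle\nabla f,M\nabla f\rangle=\frac\gamma2\|\nabla f\|^2$. For such a form, Lions' theorem \cite{Lions} states that each $f(0)\in L^2(W)$ has exactly one solution that is locally square integrable in $z$ with values in $H^1(W)$. This solution is continuous in $L^2(W)$ and obeys
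\begin{equation}
\|f(z)\|^2+\gamma\int_0^zdz'\,\|\nabla f(z')\|^2=\|f(0)\|^2 .\label{eq:energy}
\end{equation}
Write $\Pi[f]=|f\rangle\langle f|$. The channel $\Lambda_z$ that solves Eq.~\eqref{eq:master} is defined, recursively in the maximal photon number, by
\begin{equation}
\Lambda_z\Pi[f(0)]=\Pi[f(z)]+\gamma\int_0^zdz'\int dt\;\Lambda_{z-z'}\Pi\big[\hat L(t)f(z')\big].\label{eq:duhamel}
\end{equation}
It preserves the trace, by Eq.~\eqref{eq:energy} and $\int dt\,\|\hat L(t)f\|^2=\|\nabla f\|^2$, and it extends by continuity to all states.

\emph{One emitter.} We rescale time by $\sqrt N$ and put $h=N^{-1/2}$. In Eq.~\eqref{eq:eom} we then have $\bar\Delta=0$ and $\partial_m\to h\partial_m$. All parameters in this paragraph are those of the emitter considered. Let $v_m=\partial_mu_m$ and $\bar a=(a_0+a_n)/2$. Then $y_m=h\tau v_m$, and summing $a_l-a_{l-1}=-h\tau v_l$ gives
\begin{equation}
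a_{m-1}-\bar a=\frac{h\tau}2\Big[v_m-\sum_l\sgn(m-l)v_l\Big],\qquad u_m=\bar a-\frac{h\tau}\Gamma\big[(Mv)_m+h\partial_mv_m\big].\label{eq:u}
\end{equation}
Let $\phi$ be the restriction to $W$ of a symmetric function in $C_c^\infty(\mathbb R^n)$. Such functions are dense in $H^1(W)$, as one sees by symmetric extension, cutoff and mollification. They satisfy $\partial_m\phi=\partial_{m+1}\phi$ on $t_m=t_{m+1}$. We may thus apply Eq.~\eqref{eq:tele} to both $\phi^*u_m$ and $(\partial_m\phi^*)v_m$. With $P=\sum_m\partial_m$ and $w=\tau^2/\Gamma$, this yields the exact identity
\begin{equation}
\langle\phi,a_n-a_0\rangle=h\tau\sum_m\langle\partial_m\phi,u_m\rangle=h\tau\langle P\phi,\bar a\rangle-h^2w\langle\nabla\phi,Mv\rangle+h^3w\sum_m\langle\partial_m^2\phi,v_m\rangle .\label{eq:exact}
\end{equation}
Equation~\eqref{eq:norm} becomes $\|a_0\|^2-\|a_n\|^2=h^2w\gamma\|v\|^2$, so that $h\|v\|\le C\|a_0\|$. Taking $a_0=\phi$ in Eq.~\eqref{eq:exact}, we find $\|S\phi-\phi\|^2\le2\re\langle\phi,\phi-S\phi\rangle=O(h)$. Thus $S$ tends strongly to the identity, uniformly over the emitters.

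\emph{The amplitude without loss.} Let $F_0=f(0)$ be normalized. Let $F_j$ and $v^{(j)}$ be the functions $a_n$ and $v$ of emitter $j$, shifted back in time by $h\sum_{l\le j}\tau_l$. The first term on the right of Eq.~\eqref{eq:exact} is absorbed by this shift, because Taylor expansion gives
\begin{equation}
\langle e^{-h\tau P/2}\phi,a_n\rangle-\langle e^{h\tau P/2}\phi,a_0\rangle=\langle\phi,a_n-a_0\rangle-h\tau\langle P\phi,\bar a\rangle+\frac{h^2\tau^2}8\langle P^2\phi,a_n-a_0\rangle+O(h^3),
\end{equation}
and $\|a_n-a_0\|\le Ch\|v\|$. Applying this to a translate of $\phi$, we obtain the first of the following three relations:
\begin{subequations}
\begin{align}
\langle\phi,F_j-F_{j-1}\rangle&=-\frac{w_j}N\langle\nabla\phi,M_jv^{(j)}\rangle+O(h^3)\big(1+\|v^{(j)}\|\big),\label{eq:d1}\\
\langle\chi,v^{(j)}\rangle&=-\langle\nabla\!\cdot\!\chi,F_j\rangle+O(h)\big(1+\|v^{(j)}\|\big),\label{eq:d2}\\
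1&=\|F_j\|^2+\frac1N\sum_{l\le j}w_l\gamma_l\|v^{(l)}\|^2 .\label{eq:d3}
\end{align}
\end{subequations}
The second holds for smooth vector fields $\chi$ with compact support in the interior of $W$. It follows from $v_m=\partial_mu_m$ and Eq.~\eqref{eq:u} by moving all derivatives onto $\chi$. The third is the sum of Eq.~\eqref{eq:norm} over the emitters.

We regard sequences as step functions of $x\in[0,1]$ through $j=\lceil Nx\rceil$, and denote them by $F^N(x)$ and $v^N(x)$. By Eq.~\eqref{eq:d3}, $\|F^N(x)\|\le1$ and $v^N$ is bounded in $L^2([0,1]\times W)$. By Eq.~\eqref{eq:d1},
\begin{equation}
|\langle\phi,F^N(x)-F^N(x')\rangle|\le C_\phi\,(|x-x'|+1/N)^{1/2}.
\end{equation}
Every subsequence therefore has a further subsequence along which $F^N(x)$ converges weakly, uniformly in $x$. We call the limit $f(wx)$.

Let $c_j$ be any bounded sequence whose averages tend to $c$. Its step function $c^N$ tends weakly to $c$, and Eq.~\eqref{eq:d2} gives
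\begin{equation}
\int_0^xdx'\,\langle\chi,c^Nv^N\rangle\to-c\int_0^xdx'\,\langle\nabla\!\cdot\!\chi,f\rangle .
\end{equation}
Since $c^Nv^N$ is bounded in $L^2$, the choice $c_j=1$ shows that $\nabla f$ is square integrable. For general $c_j$, it follows that $c^Nv^N\rightharpoonup c\nabla f$ weakly in $L^2$. By Eq.~\eqref{eq:avg}, this applies to every entry of $w_jM_j$. Summing Eq.~\eqref{eq:d1} now yields Eq.~\eqref{eq:weak}. Its solution is unique, so the whole sequence converges.

The convergence is in fact strong. With $c_j=w_j\gamma_j$, Eq.~\eqref{eq:d3} implies
\begin{equation}
\|F^N-f\|^2+\int_0^xc^N\|v^N-\nabla f\|^2\le1-2\re\Big[\langle f,F^N\rangle+\int_0^x\langle\nabla f,c^Nv^N\rangle\Big]+\|f\|^2+\int_0^xc^N\|\nabla f\|^2 .\label{eq:strong}
\end{equation}
By Eq.~\eqref{eq:energy}, the right side tends to $1-2+1=0$. The same proof applies to the part of the chain behind any fixed $x$.

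\emph{Loss events.} Let $\Lambda^N_x$ be the channel of the emitters behind $\lceil Nx\rceil$, with their delay removed. We show that $\Lambda_x^N\hat\rho\to\Lambda_{w(1-x)}\hat\rho$ in trace norm, by induction on the maximal photon number in $\hat\rho$. The vacuum is trivial. For the induction step it suffices to treat pure states, and we write the argument for $x=0$.

Suppose that the first loss occurs at emitter $j$ and time $t$, and that no other loss occurs at that emitter. The jump $\sqrt{\gamma_j}\hat\sigma_{ae}$ selects the amplitudes $e_m$ and resets the emitter. Up to a constant phase, the field behind the emitter is then
\begin{equation}
\sqrt{w_j\gamma_j/N}\;R_j(t)\,v^{(j)}(t).
\end{equation}
Here $v^{(j)}(t)$ is the function of the remaining times obtained from $v_m^{(j)}$ by inserting $t$ at its ordered position $m$. The contraction $R_j(t)$ acts as the identity on photons earlier than $t$, and as $S_j$ on those later than $t$. It tends strongly to the identity. By Eq.~\eqref{eq:strong} and dominated convergence, $G^N(x,t)=R_j(t)v^{(j)}(t)$ tends to $\hat L(t)f(wx)$ in $L^2(dx\,dt)$.

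Sorting the output by the first emitter at which a loss occurs, we have
\begin{equation}
\Lambda_0^N\Pi[f(0)]=\Pi[F_N]+\int_0^1dx\,c^N(x)\int dt\;\Lambda_x^N\Pi\big[G^N(x,t)\big]+Q_N ,
\end{equation}
where $Q_N\ge0$ collects the events with several losses at that emitter. The states $G^N$ have a smaller maximal photon number. By the induction hypothesis, dominated convergence and $c^N\rightharpoonup w\gamma$, the first two terms converge in trace norm to Eq.~\eqref{eq:duhamel} at $z=w$. That limit has unit trace, so $\operatorname{tr}Q_N\to0$. This completes the induction. States of bounded photon number are dense, and channels contract the trace distance. The result therefore holds for all states.

\section{Solutions of the limiting equation}

\emph{Impenetrable photons.} The solution of Eq.~\eqref{eq:weak} depends only on $Dz$ and $\Gamma z$. To prove Result 3, we may thus fix $D$ and $z$ and let $\Gamma\to\infty$. The bound \eqref{eq:energy} is independent of $\Gamma$. Along a subsequence, the solutions $f^\Gamma$ therefore converge weakly in $L^2(0,z;H^1(W))$ to some $f$. Dividing Eq.~\eqref{eq:weak} by $\Gamma$ shows that, for almost every $z'$, $J(\phi,f(z'))=0$ for all $\phi\in H^1(W)$.

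Choose smooth $\phi$ whose support meets only one face, and use Eq.~\eqref{eq:J} together with $J(\phi,f)=-J(f,\phi)^*$. It follows that $t\mapsto f(t,t,t_3,\dots,t_n)$, with $f$ extended symmetrically, is constant between the points $t_3,\dots,t_n$. By the trace theorem, this function lies in $H^{1/2}(\mathbb R)$ for almost all $t_3,\dots,t_n$. A piecewise constant function in $H^{1/2}(\mathbb R)$ has no jumps and is square integrable, so it is zero. Hence $f$ vanishes on the boundary of $W$, that is, $f(z')\in H_0^1(W)$.

For $\phi\in C_c^\infty(W)$ we have $J(\phi,f^\Gamma)=0$. Equation~\eqref{eq:weak} then shows that $f^\Gamma(z')$ converges weakly for every $z'$, and that the limit is the unique weak solution of the Dirichlet problem,
\begin{equation}
f(z)=e^{Dz\nabla_0^2}f(0),
\end{equation}
where $\nabla_0^2$ is the Dirichlet Laplacian on $W$. Both $f^\Gamma$ and $f$ satisfy Eq.~\eqref{eq:energy}, so the expansion in Eq.~\eqref{eq:strong} gives convergence in norm.

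Since $e^{Dz\nabla_0^2}=e^{\gamma z\nabla_0^2/2}e^{i\delta z\nabla_0^2}$, this operator tends strongly to a unitary one as $\gamma z\to0$. The term without loss then carries the whole trace, and the output state converges in trace norm. This proves Result 3.

The Dirichlet evolution on $W$ is the free evolution of the antisymmetric extension \cite{Girardeau}. For a coherent pulse and even $n$, that extension is
\begin{equation}
e^{-\bar n/2}\prod_m\mathcal E(t_m)\prod_{m<l}\sgn(t_l-t_m)=e^{-\bar n/2}\operatorname{Pf}\big[\sgn(t_l-t_m)\mathcal E(t_m)\mathcal E(t_l)\big],
\end{equation}
by de Bruijn's identity $\prod_{m<l}\sgn(t_l-t_m)=\operatorname{Pf}[\sgn(t_l-t_m)]$ \cite{deBruijn}. For odd $n$, the matrix of signs is bordered by a column of ones. Each term of the Pfaffian is a product of factors in disjoint variables, and free evolution acts on each factor separately. This gives Eq.~\eqref{eq:pf}.

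\emph{Two photons.} Insert $f=e^{i\bar\Delta(t_1+t_2)-2D\bar\Delta^2z}\,\Phi(r,z)$, with $r=t_2-t_1$, into Eq.~\eqref{eq:pde}. Then $g^{(2)}=|\Phi|^2$, and
\begin{equation}
\partial_z\Phi=2D\,\partial_r^2\Phi,\qquad2D\,\partial_r\Phi(0,z)=-i\Gamma\bar\Delta\,\Phi(0,z),\qquad\Phi(r,0)=1 .
\end{equation}
This is the classical heat equation on a half line with a radiation boundary condition \cite{Carslaw}. Differentiation confirms that $\Phi=\operatorname{erf}(s)+e^{2s\xi+\xi^2}\operatorname{erfc}(s+\xi)$ solves it for complex $D$ as well. The initial condition holds because $|\arg s|<\pi/4$. Finally,
\begin{equation}
|\xi|^2=\frac{\Gamma^2\ln(1/T)}{\gamma\,|\gamma+2i\delta|},
\end{equation}
and $e^{\xi^2}\operatorname{erfc}\xi\simeq1/(\sqrt\pi\xi)$ for large imaginary $\xi$, which yields Eq.~\eqref{eq:trade}.

\twocolumngrid
\end{document}
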